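# Null cones with small curvature flux: a short proof on the round sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexakis and Shao proved that an infinite null cone in a vacuum spacetime stays close to a Schwarzschild cone if its curvature is close in weighted $L^2$ and its initial data are close. We give a short proof of the full theorem. We uniformize the initial sphere and carry all tensors back to it by parallel transport. The Hodge operators of the evolving spheres then differ from those of the round sphere by terms that are quadratically small in the norms being estimated. No elliptic theory on the evolving spheres is needed.

## 1. Introduction

**Previous proofs.** Klainerman and Rodnianski [KR1] showed that the curvature flux controls the geometry of a finite null hypersurface. Their proof rests on two companion papers, on geometric Littlewood–Paley theory [KR2] and sharp trace estimates [KR3]. Wang [W] treated cones with a vertex and proved the required elliptic estimates in Besov spaces. Shao [S] simplified these tools using parallel frames and a conformal change of metric on each sphere.

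Alexakis and Shao [AS] applied the results of [S] to infinite cones. They also replaced an infinite iteration in [KR1] by a sum norm. The combination of [AS] and [S] is the simplest proof I know of. Later work such as [CG] still takes its tools from [S].

All these proofs invert Hodge operators on the evolving spheres, whose Gauss curvature is uniformly controlled only in $H^{-1/2}$. Much of their length comes from this.

**What is new.** We prove the main theorem of [AS] (Theorem 5.1 there, which gives Theorem 5.3) using only the Hodge operators of the round sphere. After parallel transport, the connection of each sphere has the form
$$\nabla=E\cdot\mathring\nabla+\omega J ,$$
where $\mathring\nabla$ is the round connection, $J$ is rotation by a right angle, and $E$ is a matrix close to the identity.

On each sphere $E$ is controlled only in $L^\infty\cap H^1$, so it is not a controlled multiplier of $H^1$. The main observation, Lemma 2(iii), is that it is a multiplier of the sum space of [AS]: the part of the product that leaves one summand lands in the other. So $\nabla-\mathring\nabla$ is an error term. This removes:

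- the $L^2$ and Besov elliptic estimates on the evolving spheres, with their conformal renormalization;
- any use of the Gauss curvature of those spheres in the bootstrap;
- the commutator and cutoff estimates for time integrals of $\nabla D^{-1}$ applied to curvature;
- all product and trace estimates in geometric Besov norms.

The hypothesis on the initial sphere also becomes weaker: condition (r0) of [AS] suffices in place of (r2).

**What is borrowed.** The general scheme of transport, Hodge and trace estimates comes from [KR1]. Lemma 2(i), (ii) and (iv) are versions of the flat estimates of [KR3], and we reprove them. The renormalization and the sum space come from [AS]. Parallel frames, their $L^4$ bound, and the absorption of $\operatorname{div}\zeta$ in a conformal factor come from [S]. A similar two-step uniformization appears in [G].

We use no estimate from these papers. We quote the classical structure equations, textbook facts on Sobolev spaces, and two results about a single sphere.

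**Fact A** [DX, §2.6]. Let $\varphi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $S_k$ multiply spherical harmonics of degree $\ell$ on the round sphere $(\mathbb S^2,\mathring\gamma)$ by $\varphi(2^{-k}\ell)$. Its kernel satisfies $\sup_{k\ge0,\,x}\int|S_k(x,y)|\,dy<\infty$.

**Fact B** [KS, Theorem 3.1], building on work of Onofri and Chang–Yang. A smooth Riemannian 2-sphere of area $4\pi$ with $\|K-1\|_{L^\infty}$ sufficiently small is isometric to $(\mathbb S^2,e^{2v}\mathring\gamma)$, with $\|v\|_{L^\infty}\lesssim\|K-1\|_{L^\infty}$.

## 2. The equations and the theorem

Let $\mathcal N\simeq[s_0,\infty)\times S$ be a smooth null hypersurface in a four-dimensional vacuum spacetime. Here $S$ is a 2-sphere and $s$ is an affine parameter of the geodesic generator $L$. Let $g_s$ be the induced metric, and let $g_{s_0}$ have area $4\pi s_0^2$. Fix $0\le2m<s_0$.

We use the standard connection coefficients $\chi,\underline\chi,\zeta$ and curvature components $\alpha,\beta,\rho,\sigma,\underline\beta$. Hats denote traceless parts, and $\mu=-\operatorname{div}\zeta-\rho+\frac12\hat\chi\cdot\hat{\underline\chi}$. For complex functions, one-forms and symmetric traceless tensors respectively, put
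$$D_0f=-\nabla\operatorname{Re}f+\star\nabla\operatorname{Im}f,\qquad D_1\xi=\operatorname{div}\xi-i\operatorname{curl}\xi,\qquad D_2\xi=\operatorname{div}\xi .$$
We write $F*G$ for a bilinear expression built from the metric and the area form, and $1*F$ for a linear one. The classical structure equations ([CK], [KR1, §2]) give
$$\begin{aligned}
\nabla_L\chi&=-\chi^2-\alpha,\qquad \operatorname{tr}\alpha=0,\qquad \nabla_L\zeta=-2\chi\cdot\zeta-\beta,\\
\nabla_L\underline\chi&=\operatorname{sym}(-2\nabla\zeta-\chi\underline\chi+2\zeta\otimes\zeta)+\rho g_s,\\
\nabla_L\mu&=-\tfrac32\operatorname{tr}\chi\,\mu+\hat\chi*\nabla\zeta+\zeta*(\nabla\operatorname{tr}\chi,\ \beta,\ \chi*\zeta)+\operatorname{tr}\underline\chi\,\hat\chi*\hat\chi,\\
\nabla_L\underline\beta&=-\operatorname{tr}\chi\,\underline\beta+D_0(\rho+i\sigma)+\zeta*(\rho,\sigma)+\hat{\underline\chi}*\beta,\\
D_1\zeta&=-(\rho+i\sigma)-\mu+\hat\chi*\hat{\underline\chi},\\
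D_2\hat\chi&=\tfrac12\nabla\operatorname{tr}\chi-\beta+\tfrac12\operatorname{tr}\chi\,\zeta-\hat\chi\cdot\zeta,\\
K&=\mu+\operatorname{div}\zeta-\tfrac14\operatorname{tr}\chi\operatorname{tr}\underline\chi .
\end{aligned}$$

### Renormalization

Following [AS], set $t=1-s_0/s\in[0,1)$ and $\gamma=\gamma_t=s^{-2}g_s$. Define new unknowns by
$$\chi=\frac Is+\frac{s_0}{s^2}H,\qquad \zeta=\frac{s_0}{s^2}Z,\qquad \underline\chi=\frac1s\Big(\underline H-\big(1-\tfrac{2m}s\big)I\Big),\qquad \mu=\frac{s_0M+2m}{s^3},$$
$$(\alpha,\beta)=\frac{s_0^2}{s^4}(A,B),\qquad \rho+i\sigma=\frac{s_0R-2m}{s^3},\qquad \underline\beta=\frac{\underline B}{s^2}.$$
The left sides are components in a $g_s$-orthonormal frame $e_a$. The right sides are components in the $\gamma$-orthonormal frame $se_a$.

From now on all operations refer to $\gamma$. We have $\partial_t\gamma=2H$. The metric derivative $\nabla_t$ acts on vectors by $\nabla_tX=\partial_tX+HX$. The variation formula for Christoffel symbols gives
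$$[\nabla_t,\nabla_a]X^c=-H_a^b\nabla_bX^c+\mathfrak C_{ab}{}^cX^b,\qquad \mathfrak C_{abc}=\nabla_bH_{ac}-\nabla_cH_{ab}.\tag{1}$$
For scalars the last term is absent. In two dimensions $\mathfrak C_{abc}=\epsilon_{bc}(\star\kappa)_a$, where $\kappa=D_2\hat H-\frac12\nabla\operatorname{tr}H$.

Put $\psi=(H,Z)$, and let $\mathcal Q$ denote any term $\psi*(\psi,\underline H)$. The coefficients in $*$ may now be polynomials in $t$ and $m/s_0$. On components, $\nabla_L$ becomes $s_0s^{-2}\nabla_t$ and an angular derivative becomes $s^{-1}\nabla$. Substitution gives
$$\nabla_t\operatorname{tr}H=-|H|^2,\qquad \nabla_t\psi=-(A,B)+\psi*\psi,\tag{2}$$
$$\nabla_t\nabla\operatorname{tr}H=\psi*\nabla\psi,\qquad \nabla_tM=-\tfrac{3m}{s_0}\operatorname{tr}H+\psi*(\nabla\psi,\psi,M,\mathcal Q),\tag{3}$$
$$\nabla_t\underline H=1*(\nabla\psi,\psi,M)+\mathcal Q,\tag{4}$$
$$D_1Z=-R-M+\mathcal Q,\qquad D_2\hat H=\tfrac12\nabla\operatorname{tr}H-(1-t)B+Z+\psi*\psi,\tag{5}$$
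$$\nabla_t\underline B=D_0R+1*Z+\psi*(R,\underline B)+\underline H*B.\tag{6}$$
The first equation in (3) follows from (1) and (2). We used (5) to eliminate $(1-t)B$ from (3) and $R$ from (4). The Gauss curvature $\mathcal K$ of $\gamma$ satisfies
$$\begin{gathered}\mathcal K-1=\operatorname{div}V+W,\qquad V=(1-t)Z,\\ W=-\tfrac12\operatorname{tr}\underline H+(1-t)\Big[M+\tfrac12\big(1-\tfrac{2m}s\big)\operatorname{tr}H-\tfrac14\operatorname{tr}H\operatorname{tr}\underline H\Big].\end{gathered}\tag{7}$$

### The geometric norms

Let $\tilde P_j$, $j\ge0$, be a dyadic partition of unity in the spectrum of $(-\Delta_{\gamma_t})^{1/2}$, with $\tilde P_0$ collecting the low frequencies. On one sphere put
$$\|F\|_{H^\theta_\gamma}=\|(1-\Delta)^{\theta/2}F\|_{L^2},\qquad \|F\|_{B^0_\gamma}=\sum_j\|\tilde P_jF\|_{L^2}.$$
On $[0,\delta]\times S$ put
$$\|F\|_{B^{p,0}}=\sum_j\|\tilde P_jF\|_{L^p_tL^2_x},\qquad \|F\|^2_{H^{\infty,\theta}}=\sum_j4^{j\theta}\|\tilde P_jF\|^2_{L^\infty_tL^2_x},\qquad \|F\|_{N^1}=\|(\nabla_tF,\nabla F,F)\|_{L^2},$$
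$$\|F\|_{N^{0\star}+B^{2,0}}=\inf\big\{\|\Phi\|_{N^1}+\|\Phi(0)\|_{H^{1/2}_\gamma}+\|G\|_{B^{2,0}}:\ F=\nabla_t\Phi+G\big\}.$$
These are the norms of [AS]. As in their proof, a bound on $\mathcal N$ means a bound uniform in $\delta<1$.

For any metric, $\|\nabla\tilde P_jF\|_{L^2}\lesssim2^j\|\tilde P_jF\|_{L^2}$. This and duality give $\|\tilde P_j\operatorname{div}\tilde P_kV\|_{L^2}\lesssim2^{\min(j,k)}\|\tilde P_kV\|_{L^2}$. Hence
$$\operatorname{div}:H^{1/2}_\gamma\to H^{-1/2}_\gamma\quad\text{and}\quad\operatorname{div}:H^{\infty,1/2}\to H^{\infty,-1/2}\quad\text{are bounded.}\tag{8}$$

**Theorem.** *Suppose $S$ is covered by $n$ charts in which $C^{-1}\le(\gamma_0)_{ab}\le C$ as matrices, with a subordinate partition of unity whose first coordinate derivatives are bounded by $C$. Suppose that*
$$\|(A,B,R,\underline B)\|_{L^2(\mathcal N)}\le\Gamma,$$
*and that at $t=0$*
$$\|\operatorname{tr}H\|_{L^\infty}+\|(H,Z)\|_{H^{1/2}_\gamma}\le\Gamma,\qquad\|(\nabla\operatorname{tr}H,M,\underline H)\|_{B^0_\gamma}\le\Gamma .$$
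*If $\Gamma>0$ is small in terms of $C$ and $n$, the following hold, with constants depending only on $C$ and $n$.*

- **(a)** $\|\operatorname{tr}H\|_{L^\infty}+\|(H,Z)\|_{N^1\cap L^\infty_xL^2_t\cap L^4_xL^\infty_t\cap H^{\infty,1/2}}\lesssim\Gamma$.
- **(b)** $\|\nabla_t(\nabla\operatorname{tr}H,M)\|_{L^2_xL^1_t}+\|(\nabla\operatorname{tr}H,M,\underline H)\|_{L^2_xL^\infty_t\cap B^{\infty,0}}\lesssim\Gamma$.
- **(c)** $\|(\nabla H,\nabla Z,\nabla_t\underline H)\|_{N^{0\star}+B^{2,0}}\lesssim\Gamma$.
- **(d)** $\mathfrak C$ *has a $\nabla_t$-primitive of norm $\lesssim\Gamma$ in $L^4_xL^\infty_t$.*
- **(e)** $\|V\|_{H^{\infty,1/2}}+\|W\|_{L^\infty_tL^2_x}+\|\mathcal K-1\|_{H^{\infty,-1/2}}\lesssim\Gamma$.
- **(f)** $\|\mathcal K(t)-1\|_{H^{-1/2}_\gamma}\lesssim\|\operatorname{tr}\underline H(t)\|_{L^2}+(1-t)\Gamma$ *for every $t$.*

This contains [AS, Theorem 5.1]. Its conclusion (K) is part of (e). Its conclusion (F2) consists of its hypothesis (r2), statement (d), and the bound $\|H\|_{L^\infty_xL^1_t}+\|\nabla H\|_{L^2_xL^1_t}\lesssim\Gamma$, which follows from (a).

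The physical version [AS, Theorem 5.3] consists of the Lebesgue-norm bounds in (a) and (b), rewritten using $dt=s_0s^{-2}ds$ and $\gamma=s^{-2}g_s$. For example, (a) gives $|\operatorname{tr}\chi-2/s|\lesssim\Gamma s_0s^{-2}$.

## 3. Estimates on the round cylinder

In this section all fields are smooth on $[0,\delta]\times\mathbb S^2$, where $0<\delta\le1$. Constants are independent of $\delta$.

We identify tensors on $\mathbb S^2\subset\mathbb R^3$ with their Cartesian components, and write $\Pi$ for the smooth projection onto tangential tensors. The angular differential $d$ and the round Sobolev norms $H^\theta$ act on components. Thus $|df|+|f|\simeq|\mathring\nabla f|+|f|$. We abbreviate
$$\|f\|_{p,q}=\|f\|_{L^p_xL^q_t},\qquad\|f\|=\|f\|_{2,2}.$$

Put $P_0=S_0$, $P_k=S_k-S_{k-1}$ and $f_k=P_kf$. By Fact A, $S_k$ is uniformly bounded on every $L^p_xL^q_t$. The addition theorem gives $\|S_k(x,\cdot)\|_{L^2}\lesssim2^k$, and hence Bernstein's inequalities
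$$\|f_k\|_{\infty,q}\lesssim2^k\|f_k\|_{2,q},\qquad\|f_k\|_{2,q}\lesssim2^k\|f\|_{1,q}.$$

Define
$$\begin{aligned}
\|f\|_{\mathcal B_q}&=\textstyle\sum_k\|f_k\|_{2,q},\\
\|f\|_{\mathcal H}&=\|\partial_tf\|+\|df\|+\|f\|+\|f(0)\|_{H^{1/2}},\\
\|f\|_{\mathcal X}&=\|f\|_{\mathcal H}+\|f\|_{\infty,2},\\
\|F\|_{\mathcal W}&=\inf\{\|\Phi\|_{\mathcal H}+\|G\|_{\mathcal B_2}:\ F=\partial_t\Phi+G\},\\
\|a\|_{\mathcal A}&=\|a(0)\|_{L^\infty\cap H^1}+\|\partial_ta\|_{\infty,2}+\|d\partial_ta\|.
\end{aligned}$$
Since $\|f_k\|_{2,\infty}^2\le\|f_k(0)\|_{L^2}^2+2\|f_k\|\,\|\partial_tf_k\|$, we have
$$\|f\|_{\mathcal H}^2\simeq\sum_kn_k(f)^2,\qquad n_k(f):=\|\partial_tf_k\|+2^k\|f_k\|+2^{k/2}\|f_k\|_{2,\infty}.\tag{9}$$
By Cauchy–Schwarz in $k$,
$$\|f\|\lesssim\|f\|_{\mathcal W}\le\|f\|_{\mathcal B_2}\le\|f\|_{\mathcal B_\infty}\lesssim\|f\|_{\mathcal H},\qquad\|f\|_{\mathcal B_2}\lesssim\|f\|+\|df\|.\tag{10}$$

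**Lemma 1.** *If $1/r=1/p+1/q\le1$, then*
$$\|f_lg_k\|_{\mathcal B_r}\lesssim2^{\min(k,l)}\|f_l\|_{2,p}\|g_k\|_{2,q}.$$

*Proof.* A product of spherical harmonics of degrees $\ell,\ell'$ contains only degrees between $|\ell-\ell'|$ and $\ell+\ell'$. Assume $l\le k$. If $l\le k-3$, then $P_j(f_lg_k)=0$ unless $|j-k|\le2$, and we use $\|f_l\|_{\infty,p}\lesssim2^l\|f_l\|_{2,p}$. Otherwise we sum $\|P_j(f_lg_k)\|_{2,r}\lesssim2^j\|f_lg_k\|_{1,r}$ over $j\le k+2$. ∎

We use Bony's decomposition
$$fg=T_fg+\sum_{l>k-3}f_lg_k,\qquad T_fg=\sum_{k\ge3}(S_{k-3}f)\,g_k .$$
The $k$-th term of $T_fg$ is annihilated by $P_j$ unless $|j-k|\le2$. Therefore
$$\|T_fg\|_{\mathcal B_r}\lesssim\|f\|_{\infty,p}\|g\|_{\mathcal B_q}.\tag{11}$$

**Lemma 2.**

- **(i)** $\|fg\|_{\mathcal B_r}\lesssim\big(\|f\|_{\infty,p}+\sup_l2^l\|f_l\|_{2,p}\big)\|g\|_{\mathcal B_q}$ *for $1/r=1/p+1/q\le1$. For $p=2$ the bracket is $\lesssim\|f\|_{\mathcal X}$.*
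- **(ii)** $\big\|\int_0^tfF\big\|_{\mathcal B_\infty}\lesssim\|f\|_{\mathcal X}\|F\|_{\mathcal W}$.
- **(iii)** $\|aF\|_{\mathcal W}\lesssim\|a\|_{\mathcal A}\|F\|_{\mathcal W}$.
- **(iv)** $\|f\|_{\mathcal X}\lesssim\|f\|_{\mathcal H}+\|\mathring\nabla f\|_{\mathcal W}$ *for tensors $f$.*
- **(v)** *On $\mathbb S^2$, $\|fg\|_{H^\theta}\lesssim_\theta\|f\|_{L^\infty\cap H^1}\|g\|_{H^\theta}$ for $0<\theta<1$.*

*Proof.* (i) Use (11) for $T_fg$. By Lemma 1 the rest is bounded by
$$\sum_{l>k-3}2^{k-l}\,\big(2^l\|f_l\|_{2,p}\big)\,\|g_k\|_{2,q}.$$

(ii) Write $F=\partial_t\Phi+G$. By (i),
$$\Big\|\int_0^tfG\Big\|_{\mathcal B_\infty}\le\|fG\|_{\mathcal B_1}\lesssim\|f\|_{\mathcal X}\|G\|_{\mathcal B_2}.$$
For the other part we claim
$$\Big\|\int_0^tf_l\,\partial_t\Phi_k\Big\|_{\mathcal B_\infty}\lesssim2^{-|k-l|/2}\,n_l(f)\,n_k(\Phi).$$
If $k\le l$, Lemma 1 with $p=q=2$ gives the factor $2^{k-l}$. If $l<k$, write the integral as $[f_l\Phi_k]_0^t-\int_0^t(\partial_tf_l)\Phi_k$. Lemma 1 gives the factor $2^l2^{-l/2}2^{-k/2}$ for the first term, with $p=q=\infty$. It gives $2^{l-k}$ for the second, with $p=q=2$. Now sum over $k,l$ using (9).

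(iii) Normalize $\|a\|_{\mathcal A}=1$. Integrating in $t$ shows that $\|a\|_{\infty,\infty}\lesssim1$ and that $c_l=2^l\|a_l\|_{2,\infty}$ has $\ell^2$ norm $\lesssim1$. Write $F=\partial_t\Phi+G$. By (i), $\|aG\|_{\mathcal B_2}\lesssim\|G\|_{\mathcal B_2}$. Next,
$$a\,\partial_t\Phi=\partial_t(T_a\Phi)-T_{\partial_ta}\Phi+\sum_{l>k-3}a_l\,\partial_t\Phi_k .$$
By Leibniz's rule,
$$n_j(T_a\Phi)\lesssim\sum_{|k-j|\le2}\big(\|a\|_{\infty,\infty}\,n_k(\Phi)+\|\partial_ta\|_{\infty,2}\|\Phi_k\|_{2,\infty}\big),$$
so $\|T_a\Phi\|_{\mathcal H}\lesssim\|\Phi\|_{\mathcal H}$. By (11) and Lemma 1, the other two terms have $\mathcal B_2$ norm
$$\lesssim\|\partial_ta\|_{\infty,2}\|\Phi\|_{\mathcal B_\infty}+\sum_{l>k-3}2^{k-l}c_l\,n_k(\Phi)\lesssim\|\Phi\|_{\mathcal H}.$$

(iv) Let $h=\int_0^t|f|^2$, and let $\Omega_1,\Omega_2,\Omega_3$ be the rotation fields. They commute with $P_k$. So for $k\ge1$,
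$$\|h_k(t)\|_{L^\infty}\lesssim2^k\|h_k(t)\|_{L^2}\lesssim\sum_i\|P_k\Omega_ih(t)\|_{L^2}.$$
Also $\Omega_ih=2\int_0^t\langle\Omega_i\otimes f,\mathring\nabla f\rangle$. By (ii),
$$\|f\|_{\infty,2}^2\le\sum_k\|h_k\|_{\infty,\infty}\lesssim\|f\|^2+\|f\|_{\mathcal X}\|\mathring\nabla f\|_{\mathcal W}.\tag{12}$$
Young's inequality gives (iv).

(v) Frequency localization gives $\|T_fg\|_{H^\theta}\lesssim\|f\|_{L^\infty}\|g\|_{H^\theta}$. The rest is $\sum_lf_lS_{l+2}g$. Its $l$-th term has degree less than $2^{l+4}$ and $L^2$ norm
$$\lesssim\|f\|_{H^1}\sum_{k\le l+2}2^{k-l}\|g_k\|_{L^2}=:2^{-l\theta}b_l .$$
Since $\theta<1$, we have $\|b\|_{\ell^2}\lesssim\|f\|_{H^1}\|g\|_{H^\theta}$. Since $\theta>0$, the sequence $j\mapsto\sum_{l\ge j-5}2^{(j-l)\theta}b_l$ obeys the same bound. ∎

Multiplication by a fixed smooth function is bounded on all five spaces. We use this without comment for $\Pi$ and for the coefficients in $*$.

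**Lemma 3.** *Let $\mathring D$ be the operator $D_1$ or $D_2$ of the round metric. Then*
$$\|\xi\|+\|\mathring\nabla\xi\|\lesssim\|\mathring D\xi\|,\qquad\|\mathring\nabla\xi\|_{\mathcal W}\lesssim\|\mathring D\xi\|_{\mathcal W}.$$

*Proof.* The operator $\mathring D^*\mathring D$ equals $1-\mathring\Delta$ or $1-\frac12\mathring\Delta$. So $\mathcal G=(\mathring D^*\mathring D)^{-1}\mathring D^*\Pi$ is a left inverse of $\mathring D$ that maps $H^\theta$ to $H^{\theta+1}$ for all $\theta$. This gives the first bound.

The operator $\mathcal R=\mathring\nabla\mathcal G$ is independent of $t$ and bounded on every $H^\theta$, hence on $\mathcal H$. The cases $\theta=\pm1$ give $\|P_j\mathcal RG_k\|\lesssim2^{-|j-k|}\|G_k\|$, so $\mathcal R$ is bounded on $\mathcal B_2$. Since it commutes with $\partial_t$, it is bounded on $\mathcal W$. ∎

## 4. Moving the cone to the round cylinder

Let $\gamma$ be a metric on $\mathbb S^2$, and let $E:(T\mathbb S^2,\mathring\gamma)\to(T\mathbb S^2,\gamma)$ be an orientation-preserving isometry on each fibre. **We identify each covariant tensor $F$ with $F(E\,\cdot,\dots,E\,\cdot)$.** This turns $\gamma$ and its area form into the round ones. It therefore preserves pointwise norms, traces and all expressions $F*G$.

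The connection $E^{-1}\nabla E$ is compatible with $\mathring\gamma$, so it differs from $\mathring\nabla$ by a one-form times the rotation $J$. Thus there is a one-form $\omega$ such that, after the identification,
$$\nabla_XF=\mathring\nabla_{EX}F+\omega(X)JF,\qquad\text{so}\qquad\nabla F-\mathring\nabla F=(E-I)*\mathring\nabla F+\omega*F.\tag{13}$$
Here $J$ acts on tensors as a derivation, and as zero on scalars.

The next lemma serves only to translate the hypotheses and conclusions of the theorem.

**Lemma 4.** *Suppose $|E-I|\le\frac12$ and $\|E\|_{H^1}+\|\omega\|_{L^3}\lesssim1$. Then $\|F\|_{H^\theta_\gamma}\simeq_\theta\|F\|_{H^\theta}$ for $-1<\theta\le1$, and*
$$\|\tilde P_jF\|_{L^2}\lesssim\sum_k2^{-\frac34|j-k|}\|F_k\|_{L^2},\qquad\|F_k\|_{L^2}\lesssim\sum_j2^{-\frac34|j-k|}\|\tilde P_jF\|_{L^2}.\tag{14}$$

*Proof.* The area density of $\gamma$ is $1/\det E\simeq1$, which gives $\theta=0$. The case $\theta=1$ follows from (13), Young's inequality and
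$$\|\omega*F\|_{L^2}\lesssim\|F\|_{L^6}\lesssim\|F\|_{L^2}^{1/3}\|F\|_{H^1}^{2/3}.$$
Interpolation gives $0<\theta<1$. The density and its reciprocal are bounded in $L^\infty\cap H^1$, so they multiply $H^\theta$ by Lemma 2(v). Duality now gives $-1<\theta<0$.

For $\theta=\pm\frac34$ we obtain
$$\|\tilde P_j\Pi F_k\|_{L^2}\lesssim2^{-j\theta}\|\Pi F_k\|_{H^\theta_\gamma}\lesssim2^{(k-j)\theta}\|F_k\|_{L^2}.$$
Since $F=\sum_k\Pi F_k$, this proves the first inequality in (14). The second follows in the same way from $F=\sum_j\tilde P_jF$. ∎

**Lemma 5.** *Under the hypotheses of the theorem, $S$ can be identified with $\mathbb S^2$ so that $\gamma_0=e^{2u}\mathring\gamma$ and, with $E=e^{-u}I$, at $t=0$*
$$\|E-I\|_{L^\infty\cap H^1}+\|(\psi,\omega)\|_{H^{1/2}}+\sum_k\|Y_k\|_{L^2}\lesssim\Gamma,\qquad Y:=(\nabla\operatorname{tr}H,M,\underline H,\omega).\tag{15}$$

*Proof.* We first work with $\gamma_0$. The Euclidean Sobolev inequalities in the given charts, together with $|d|F||\le|\nabla F|$, give
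$$\|F\|_{L^p}\lesssim\|F\|_{L^2}^{2/p}\|F\|_{H^1_\gamma}^{1-2/p}\quad(2\le p\le6),\qquad\|f\|_{L^\infty}\lesssim\|df\|_{L^3}+\|f\|_{L^3}.$$
Applying the first to each $\tilde P_jF$ and summing gives $\|F\|_{L^3}\lesssim\|F\|_{H^{1/2}_\gamma}$.

By (7), $\mathcal K-1=\operatorname{div}Z+W$ with $\|Z\|_{L^3}+\|W\|_{L^2}\lesssim\Gamma$. Bochner's formula and an integration by parts give
$$\|df\|_{H^1_\gamma}^2=\|\Delta f\|_{L^2}^2+\int\big(Z\cdot\nabla|df|^2-W|df|^2\big)\le\|\Delta f\|_{L^2}^2+O(\Gamma)\|df\|_{H^1_\gamma}^2 .$$
Hence $\|df\|_{H^1_\gamma}\le2\|\Delta f\|_{L^2}$. In particular, the nonzero eigenvalues of $-\Delta$ are at least $\frac14$. Define $\Delta^{-1}$ to be zero on constants. Then $d\Delta^{-1}$ is bounded from $L^2$ to $H^1_\gamma$ and from $H^{-1}_\gamma$ to $L^2$. By interpolation it is bounded from $H^{-1/2}_\gamma$ to $H^{1/2}_\gamma$.

The area of $\gamma_0$ is $4\pi$, so $\mathcal K-1$ has mean zero by Gauss–Bonnet. Let $\phi=\Delta^{-1}(\mathcal K-1)$. By (8) and the inequalities above,
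$$\|d\phi\|_{H^{1/2}_\gamma}+\|d\phi\|_{L^3}+\|\phi\|_{L^\infty}\lesssim\Gamma .$$
Add a constant of size $O(\Gamma)$ to $\phi$ so that $e^{2\phi}\gamma_0$ has area $4\pi$. The curvature of this metric is $e^{-2\phi}(\mathcal K-\Delta\phi)=e^{-2\phi}=1+O(\Gamma)$.

By Fact B we may identify $S$ with $\mathbb S^2$ so that $e^{2\phi}\gamma_0=e^{2v}\mathring\gamma$ and $\|v\|_{L^\infty}\lesssim\Gamma$. Put $u=v-\phi$. The curvature equation $\mathring\Delta v=1-e^{2u}$ gives $\|v\|_{H^2}\lesssim\Gamma$. Thus $\|u\|_{L^\infty}+\|du\|_{L^3}\lesssim\Gamma$.

For $E=e^{-u}I$ we have $\omega=\pm\star e^{-u}du$, so Lemma 4 applies. It transfers the hypotheses at $t=0$ to the round norms. It also gives $\|e^{-u}d\phi\|_{H^{1/2}}\lesssim\Gamma$. Finally $\|e^{-u}dv\|_{H^{1/2}}\lesssim\Gamma$ by Lemma 2(v). Hence $\sum_k\|\omega_k\|_{L^2}\lesssim\|\omega\|_{H^{1/2}}\lesssim\Gamma$. ∎

Now extend $E$ to $0\le t<1$ by parallel transport: require $\nabla_t(EX)=0$ for each fixed vector $X$. This is known as Uhlenbeck's trick. Each $E(t)$ is an isometry onto $(T\mathbb S^2,\gamma_t)$, and we use it to identify tensors as above.

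Under this identification **$\nabla_t$ becomes $\partial_t$**. Equations (2)–(7) keep their form, and $*$ now has fixed smooth coefficients. Moreover,
$$\partial_tE=-EH,\qquad\partial_t\omega=-H\omega\pm\star\kappa .\tag{16}$$
The first equation is the definition of $E$. For the second, differentiating (13) gives
$$[\partial_t,\nabla_X]F=-\nabla_{HX}F+(\partial_t\omega+H\omega)(X)\,JF,$$
and we compare this with (1).

From now on $\mathcal Q$ also includes $\psi*\omega$. Since $\kappa=1*\nabla\psi$, the form $\omega$ satisfies an equation of the type (4).

## 5. The main estimate

On $[0,\delta]\times\mathbb S^2$ put
$$\varepsilon=\varepsilon(\delta)=\Gamma+\|\psi\|_{\mathcal X}+\|\mathring\nabla\psi\|_{\mathcal W}+\|Y\|_{\mathcal B_\infty},\qquad\eta=\Gamma+\varepsilon^2 .$$

**Proposition 6.** *If $\varepsilon$ is small in terms of $C$ and $n$, then $\varepsilon\lesssim\eta$.*

*Proof.* The initial values of $E$, $\psi$ and $Y$ are bounded by (15).

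**Step 1: replacing $\nabla$ by $\mathring\nabla$.** At each point of the sphere, $\int_0^\delta|H|\,dt\le\varepsilon$. Apply Gronwall's inequality to $\partial_tE=-EH$ and to $\partial_t\mathring\nabla E=-(\mathring\nabla E)H-E\,\mathring\nabla H$. Then insert the resulting bounds into the right sides. This gives
$$\|E-I\|_{\infty,\infty}+\|\mathring\nabla E\|_{2,\infty}+\|E-I\|_{\mathcal A}\lesssim\varepsilon .\tag{17}$$
In particular all area forms are comparable, so $\|(A,B,R,\underline B)\|\lesssim\Gamma$.

By (10), $\|(\psi,Y)\|_{\mathcal B_\infty}\lesssim\varepsilon$. Lemma 2(i), followed by (13) and Lemma 2(iii), gives
$$\|\mathcal Q\|_{\mathcal B_2}\lesssim\varepsilon^2,\qquad\|\nabla\psi-\mathring\nabla\psi\|_{\mathcal W}\lesssim\varepsilon^2 .\tag{18}$$
Hence $\|\nabla\psi\|_{\mathcal W}\lesssim\varepsilon$, and $\|\partial_t\underline H\|\lesssim\varepsilon$ by (4). Equations (5) become equations on the round sphere:
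$$\mathring D_1Z=-R-M+O_{\mathcal W}(\varepsilon^2),\qquad\mathring D_2\hat H=\tfrac12\nabla\operatorname{tr}H-(1-t)B+Z+O_{\mathcal W}(\varepsilon^2).\tag{19}$$

**Step 2: $\operatorname{tr}H$ and $M$.** By (2), $\|\operatorname{tr}H\|_{\infty,\infty}\lesssim\eta$. Integrating the first equation in (3) with Lemma 2(ii) gives $\|\nabla\operatorname{tr}H\|_{\mathcal B_\infty}\lesssim\eta$. So $\|\operatorname{tr}H\|_{\mathcal B_2}\lesssim\eta$ by (10).

In the second equation of (3), the factor $(\nabla\psi,\psi,M,\mathcal Q)$ has $\mathcal W$ norm $\lesssim\varepsilon$. Integrating with Lemma 2(ii) gives $\|M\|_{\mathcal B_\infty}\lesssim\eta$.

**Step 3: $Z$ and $B$.** By (2) and (18), $\|\partial_t\psi\|\lesssim\eta$. By (19) and the $L^2$ part of Lemma 3, $\|Z\|+\|\mathring\nabla Z\|\lesssim\eta$. Thus $\|Z\|_{\mathcal H}\lesssim\eta$. Since $B=-\partial_tZ+\mathcal Q$, the definition of $\mathcal W$ gives $\|B\|_{\mathcal W}\lesssim\eta$.

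**Step 4: $R$.** Let $\Phi$ be the primitive of $R$ with mean zero on each generator:
$$\partial_t\Phi=R,\qquad\int_0^\delta\Phi\,dt=0 .$$
Then $\|\Phi\|+\|\partial_t\Phi\|\lesssim\Gamma$. By (1), $\partial_tD_0\Phi=D_0R+H*\nabla\Phi$. We use (6) for $D_0R$, and rewrite its last term using $B=-\partial_tZ+\psi*\psi$ and Leibniz's rule. The result is
$$\partial_t\big(D_0\Phi-\underline B+\underline H*Z\big)=1*Z+\psi*\big(\nabla\Phi,\ R,\ \underline B,\ \partial_t\underline H,\ \underline H,\ \mathcal Q\big).$$
Since $\|\psi*F\|_{2,1}\lesssim\|\psi\|_{\infty,2}\|F\|$, the right side has $L^2_xL^1_t$ norm $\lesssim\eta+\varepsilon\|d\Phi\|$. We also have $\|\underline B\|+\|\underline H*Z\|\lesssim\eta$ and $\|D_0\Phi-\mathring D_0\Phi\|\lesssim\varepsilon\|d\Phi\|$. Integrating in $t$ gives
$$\mathring D_0\Phi=w(x)+O_{L^2}\big(\eta+\varepsilon\|d\Phi\|\big)$$
for some $w$ independent of $t$.

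The left side has mean zero in $t$, so it is orthogonal to $w$. Exact and coexact forms are orthogonal, so $\|\mathring D_0\Phi\|=\|d\Phi\|$. Therefore $\|d\Phi\|\lesssim\eta+\varepsilon\|d\Phi\|$, and so $\|d\Phi\|\lesssim\eta$.

The real and imaginary parts of $\Phi_k$ each vanish somewhere on every generator. Hence $\|\Phi_k(0)\|_{L^2}^2\le2\|\Phi_k\|\,\|R_k\|$. Multiplying by $2^k$ and summing gives $\|\Phi(0)\|_{H^{1/2}}\lesssim\eta$. Thus
$$\|R\|_{\mathcal W}\le\|\Phi\|_{\mathcal H}\lesssim\eta .$$

**Step 5: closing the estimate.** By Steps 2–4 and (10), both right sides of (19) have $\mathcal W$ norm $\lesssim\eta$. Lemma 3 controls $Z$ and $\hat H$, while Step 2 and (18) control $\operatorname{tr}H$. Together,
$$\|\psi\|+\|\mathring\nabla\psi\|_{\mathcal W}\lesssim\eta .$$
With Step 3 this gives $\|\psi\|_{\mathcal H}\lesssim\eta$. Lemma 2(iv) then gives $\|\psi\|_{\mathcal X}\lesssim\eta$. Finally, (4), (16) and (18) give
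$$\|\partial_t(\underline H,\omega)\|_{\mathcal W}\lesssim\eta .\tag{20}$$
Lemma 2(ii) with $f=1$ yields $\|(\underline H,\omega)\|_{\mathcal B_\infty}\lesssim\eta$. ∎

## 6. Proof of the theorem

**Continuity.** Rescale $[0,\delta]$ to $[0,1]$. The norms belonging to $\delta$ and $\delta'$ then agree up to a factor that tends to $1$ as $\delta'\to\delta$. The rescaled fields depend continuously on $\delta$ in $C^\infty$. So $\varepsilon(\delta)$ is finite and continuous on $(0,1)$.

As $\delta\to0$, smoothness gives
$$\|\psi\|_{\mathcal X}\to\|\psi(0)\|_{H^{1/2}},\qquad\|\mathring\nabla\psi\|_{\mathcal B_2}\to0,\qquad\|Y-Y(0)\|_{\mathcal B_\infty}\to0 .$$
So for some $C_1=C_1(C,n)$, we have $\varepsilon\le C_1\Gamma$ for small $\delta$, and $\varepsilon\le C_1(\Gamma+\varepsilon^2)$ whenever $\varepsilon$ is small. For small $\Gamma$, the value $\varepsilon=2C_1\Gamma$ is therefore never reached. Hence
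$$\varepsilon(\delta)\lesssim\Gamma\quad\text{for all }\delta<1 .\tag{21}$$
It remains to express this in the geometric norms.

**The $L^4$ bounds.** On each generator,
$$\sup_t|\psi|^2\le|\psi(0)|^2+2\|\psi\|_{L^2_t}\|\partial_t\psi\|_{L^2_t}.$$
Taking the $L^2_x$ norm and using $H^{1/2}(\mathbb S^2)\subset L^4$ gives $\|\psi\|_{4,\infty}\lesssim\Gamma$. By (5) and (2),
$$\kappa=\partial_t\Xi,\qquad\Xi=(1-t)Z+\int_0^t(2Z+\psi*\psi).$$
The integral is $O(\Gamma)$ pointwise, so $\|\Xi\|_{4,\infty}\lesssim\Gamma$. This proves (d). Gronwall's inequality in (16) gives $\sup_t|\omega|\lesssim|\omega(0)|+\sup_t|\Xi|$, so $\|\omega\|_{4,\infty}\lesssim\Gamma$.

**The geometric norms.** By the last bound and (17), Lemma 4 applies uniformly at every $t$. Take $L^2_t$ or $L^\infty_t$ norms in (14) and sum, using (9). With the case $\theta=1$ of that lemma, we get
$$\|F\|_{B^{2,0}}\lesssim\|F\|_{\mathcal B_2},\qquad\|F\|_{B^{\infty,0}\cap L^2_xL^\infty_t}\lesssim\|F\|_{\mathcal B_\infty},\qquad\|F\|_{N^1\cap H^{\infty,1/2}}\lesssim\|F\|_{\mathcal H}.$$
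Applying $\Pi$ to a decomposition $F=\partial_t\Phi+G$ then gives
$$\|F\|_{N^{0\star}+B^{2,0}}\lesssim\|F\|_{\mathcal W}.$$

Statement (a) now follows from (21), Step 2 and the $L^4$ bound. In (b), the first term is bounded by (3) and Hölder's inequality, and the second by (21). Statement (c) follows from (18), (20) and (21).

Finally, (7), (a) and (b) give $\|V\|_{H^{\infty,1/2}}\lesssim\Gamma$ and
$$\|V(t)\|_{H^{1/2}_\gamma}+\|W(t)\|_{L^2}\lesssim\|\operatorname{tr}\underline H(t)\|_{L^2}+(1-t)\Gamma\lesssim\Gamma .$$
Together with (8), this proves (e) and (f). ∎

The limits at infinity of [AS, Corollary 5.2] follow from the same bounds.

**Corollary.** *As $t\to1$, the metrics $\gamma_t$ converge uniformly and in $H^1$ to a continuous metric. The function $\operatorname{tr}H$ converges uniformly, and $H,Z,\underline H,\nabla\operatorname{tr}H,M$ converge in $L^2$.*

*Proof.* By (17), $\|E(t)-E(t')\|_{L^\infty\cap H^1}\lesssim\Gamma|t-t'|^{1/2}$. This gives the convergence of $\gamma_t=\mathring\gamma(E^{-1}\cdot,E^{-1}\cdot)$.

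The fields $\partial_t\psi$ and $\partial_tY$ lie in $L^2_xL^1_t$ on $[0,1)$, so $\psi$ and $Y$ converge in $L^2$. Since $E^{-1}$ converges uniformly, the original tensors also converge in $L^2$.

Finally, $\operatorname{tr}H=\operatorname{tr}H(0)-h$ with $h=\int_0^t|H|^2$. The function $h$ converges in $L^1$, so each $h_k$ converges uniformly. By (12), $\sum_k\|h_k\|_{\infty,\infty}<\infty$ on $[0,1)$, so $h$ converges uniformly. ∎
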